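\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mean}{\operatorname{mean}}

\begin{document}

\title[Point Source Backscattering]{Inversion Formulas for Point Source
Backscattering in the Plane and on the Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Circular means with centers on a circle form the linear part of the following
problem of reflection tomography: {\it Find a potential $q$ supported in a disk
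$B$, if a point source is fired at each point of $\partial B$ and the echo is
recorded at that same point.} We give an explicit inversion formula for the full
nonlinear problem, in the Euclidean plane and on the two-dimensional sphere, when
the receiver is sensitive to direction. The formula holds for every smooth real
$q$, with no restriction on size, sign or symmetry, and for all radii of $B$
outside a countable set depending on $q$. It recovers the Radon transform of $q$
from the Hamiltonian flow which this transform generates on the space of geodesics.
\end{abstract}

\maketitle

\section{Introduction}

A function supported in a ball can be recovered explicitly from its means over
spheres centered on the boundary. Formulas of this kind were obtained by Norton
\cite{No}, by Finch, Patch, Haltmeier and Rakesh \cite{FPR,FHR}, and, in spaces
of constant curvature, by Antipov, Estrada and Rubin \cite{AER}. Apart from their
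role in thermoacoustic tomography, they describe pulse-echo imaging, where one
transducer emits a wave and records its reflection. In that application the
spherical means account for single scattering only. Our aim is an inversion
formula which retains all orders of scattering.

{\bf Setting of the problem and motivation.} Let $q\in C_c^\infty(\R^2)$ be real
and supported in the disk $B=\{|x|<R\}$. Denote by $U_q(x,y,t)$ the solution of
\begin{equation}\label{wave}
(\partial_t^2-\Delta_x+q(x))\,U_q=\delta(x-y)\,\delta(t),\qquad U_q=0\quad\text{for } t<0,
\end{equation}
and by $u=U_q-U_0$ the scattered wave. Fix a real constant $\beta$. The data are
\begin{equation}\label{data}
(Dq)(x,t)=(\partial_tu+\beta\,\partial_\nu u)(x,y,t)\big|_{y=x},\qquad x\in\partial B,\quad t>0,
\end{equation}
where $\partial_\nu$ is the outer normal derivative in the receiver variable $x$.
Both $q$ and $Dq$ are scalar functions of two variables, so the problem of finding
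$q$ is formally determined. The part of $u(x,x,t)$ which is linear in $q$ is a
Volterra transform, in the radius, of the circular means of $q$ centered at $x$.
A nonzero $\beta$ models a directional receiver. Combinations of a wave and its
normal derivative are used for the same purpose in the linear theory \cite{ZMH,DH}.

For $\beta=0$ this is the planar form of the point source backscattering problem.
Rakesh and Uhlmann \cite{RU} studied it in $\R^3$. They proved uniqueness when the
difference of two potentials has controlled angular derivatives, and they describe
the general case as a long-standing open question. Uniqueness is also known for
ordered pairs and for small potentials \cite{Ra,RU}; see \cite{Bl} for stability.
For far-field backscattering there are generic results \cite{ER,St} and methods
which recover the singularities of $q$ \cite{OPS}. We know of no published
procedure that reconstructs an arbitrary large potential from such data.

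The present approach rests on three observations. First, in the plane the
Fourier--Laplace transform of the data has a logarithmic branch point at zero
frequency. Its values on the other sheets give diagonal matrix elements of the
resolvent of the reaction matrix $K$. Second, at a high frequency $k$ the operator
$kK$ quantizes the Radon transform $H$ of $q$, viewed as a function on the space of
lines. Close to the spectrum, the matrix elements are therefore sums of
oscillations $e^{ik\sigma}$, one for each arc of the Hamiltonian flow of $H$ that
begins and ends at lines through the transducer. Third, the gradient of $\sigma$
is the difference of the unit directions of these two lines. In dimension two this
difference determines both lines. On the sphere the same mechanism works, with the
eigenvalue clusters in place of $K$.

Several ingredients are known. The relations between the sheets in even dimensions
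are classical; see \cite{CH}. The X-ray transform appears as the symbol of the Born
approximation in the work of Bulger and Pushnitski \cite{BP}, and as the symbol of
the cluster operator in that of Weinstein \cite{We}. Expansions of local spectral
densities over returning trajectories go back to Bogomolny \cite{Bo} and Safarov
\cite{Sa}. Powers of a scattering matrix are treated as Fourier integral operators
in \cite{GHZ}. Our contribution is to turn these tools into an inversion procedure.

{\bf Plan of the paper and main results.} Section 2 collects the statements that
are common to both geometries. The main one is Lemma \ref{geom}, which recovers $H$
from an expansion of the kind just described. The semiclassical Lemma \ref{semi} is
proved in the Appendix. Section 3 treats the plane and ends with Theorem
\ref{plane}, which says the following:

{\it Let $\beta\neq0$. For every real $q\in C_c^\infty(\R^2)$, and all but countably
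many radii $R$ such that $\supp q\subset B$, the potential is reconstructed from
$Dq$ by explicit formulas.}

Section 4 gives the corresponding result on the sphere (Theorem \ref{sphere}).
These theorems do not settle the question in \cite{RU}. The method needs dimension
two, a directional receiver and arbitrarily late times. The exceptional radii
depend on $q$, and we make no claim about stability.

\section{Auxiliary statements}

{\bf Notation.} Let $X$ be $\R^2$ or $S^2$. We write $B$ for a geodesic disk of
radius $R$ about a fixed center, with $\supp q\subset B$ and, on the sphere,
$R\le\pi/2$. The oriented geodesics form a symplectic surface $\G$. For
$\ell\in\G$ put
\[
H(\ell)=\int_\ell q\quad\text{if } X=\R^2,\qquad
H(\ell)=\frac1{2\pi}\int_\ell q\quad\text{if } X=S^2,
\]
and let $\kappa_t$ be the Hamiltonian flow of $H$. The geodesics through a point
$x$ form a simple closed curve $\Lambda_x$, which separates $\G$. An element
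$a\in\Lambda_x$ is specified by its unit direction $\theta_a$ at $x$, or by the
polar angle $\vp$ of this direction. The restriction of $H$ to $\Lambda_x$ is
denoted by $g_x(\vp)$. Clearly $g_x(\vp+\pi)=g_x(\vp)$.

The large parameter $k$ is real if $X=\R^2$ and is an integer if $X=S^2$.
Accordingly, $\mean f_k$ is the limit, as $T\to\infty$, of
$T^{-1}\int_T^{2T}f_k\,dk$ or of $T^{-1}\sum_{T<k\le 2T}f_k$. We write
$\hat\rho(u)=\int e^{-it\cdot u}\rho(t)\,dt$ and $F(u)=(1+u^2)^{-1}$. Thus $F$ is
the Fourier transform of $e^{-|t|}/2$.

A pair $(x,E)$ is called {\it regular} if $E\ne0$ is a regular value of both $H$
and $g_x$. Regular pairs form an open set. A {\it loop} at a regular pair is a triple
\[
\gamma=(a,b,t),\qquad a,b\in\Lambda_x\cap\{H=E\},\quad t\in\R,\quad b=\kappa_t(a),
\]
and we put $v(\gamma)=\theta_b-\theta_a$. The level $\{H=E\}$ consists of finitely
many closed orbits, transversal to $\Lambda_x$. Hence there are finitely many pairs
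$(a,b)$, and for each of them the admissible times, if any, form an arithmetic
progression. By the implicit function theorem every loop extends smoothly to nearby
$(x,E)$. So the loops form a second countable manifold with local coordinates
$(x,E)$. An {\it action} is a smooth function $\sigma$ on this manifold, with values
in $\R$ for the plane and in $\R/2\pi\Z$ for the sphere, such that
\begin{equation}\label{action}
d\sigma=v\cdot dx+t\,dE .
\end{equation}

Let $m_k(x,y;E)$ be real kernels, smooth and symmetric in $(x,y)$ for $x,y$ near
$\partial B$. We say that they have a {\it loop expansion} if, for every regular
pair with $x\in\partial B$,
\begin{equation}\label{loop}
\Big(m_k,\ \frac{\nabla_xm_k}{k},\ \frac{\nabla_ym_k}{k}\Big)\Big|_{y=x}
=\sum_\gamma c_\gamma\,(1,\ i\theta_b,\ -i\theta_a)\,e^{ik\sigma(\gamma)}+o(1)
\end{equation}
as $k\to\infty$, where the $c_\gamma$ are nonzero, independent of $k$, and
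absolutely summable. From the diagonal $m_k(x,x;E)$ and its gradient on
$\partial B$ we form, for each real $\sigma$,
\begin{equation}\label{MV}
\begin{split}
M(x,E,\sigma)&=\mean\big\{e^{-ik\sigma}\,m_k(x,x;E)\big\},\\
V(x,E,\sigma)&=\mean\big\{e^{-ik\sigma}\,(ik)^{-1}\nabla[m_k(x,x;E)]\big\},
\end{split}
\end{equation}
and then the set of unit vectors
\begin{equation}\label{Theta}
\Theta(x,E)=\{\theta:\ |\theta+V/M|=1\ \text{ for some $\sigma$ with } M\ne0,\ V\ne0\}.
\end{equation}
For $x\in\partial B$ we measure polar angles from a tangent to $\partial B$, so
that $g_x(0)=0$. Let $n(x,\vp,E)$ be the number of elements of $\Theta(x,E)$ whose
angles lie in $(0,\vp)$.

\begin{lemma}\label{geom}
Given $q$ and an action $\sigma$, there is an at most countable set $\mathcal S$ of
radii with the following property. If $R\notin\mathcal S$ and $m_k$ has a loop
expansion, then for almost every $x\in\partial B$ and all $\vp\in(0,2\pi)$,
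\begin{equation}\label{parity}
g_x(\vp)=\frac12\int_\R\big(1-(-1)^{n(x,\vp,E)}\big)\,\sgn E\,dE .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the set of regular pairs which carry two loops with
$\sigma(\gamma)=\sigma(\gamma')$ and $(v,t)\ne(v',t')$. By \eqref{action}, the
differential of $\sigma(\gamma)-\sigma(\gamma')$ does not vanish at such a pair.
Hence $Z$ lies in a countable union of smooth surfaces of finite area in
$X\times\R$. The cylinders $\partial B\times\R$ are disjoint for different $R$, so
at most countably many of them meet $Z$ in a set of positive area. Their radii form
the set $\mathcal S$.

Let $R\notin\mathcal S$. By the theorems of Sard and Fubini, almost every
$(x,E)\in\partial B\times\R$ is regular and lies outside $Z$. We claim that for
such a pair
\begin{equation}\label{level}
\Theta(x,E)=\{\theta_a:\ a\in\Lambda_x,\ H(a)=E\}.
\end{equation}
Let $C$ be the set of loops whose action is a given number $\sigma$. All of them
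have the same $v$ and $t$. Since the series \eqref{loop} converges absolutely,
\[
M=\sum_{\gamma\in C}c_\gamma,\qquad V=Mv .
\]
Suppose that $C$ contains a loop $\gamma=(a,b,t)$ with $v\ne0$. The only unit
vectors with $|\theta+v|=1$ are $\theta_a$ and $-\theta_b$. Both belong to the
right-hand side of \eqref{level}, and this proves one inclusion.

Next we show that $M\ne0$ for such a class $C$. Besides $\gamma$, it can contain
only the loop $\gamma^*$ with time $t$, initial direction $-\theta_b$ and final
direction $-\theta_a$. If $C=\{\gamma\}$, then $M=c_\gamma\ne0$. Otherwise
$\gamma^*\neq\gamma$, that is, $\theta_a+\theta_b\ne0$. By symmetry,
$\nabla_xm_k=\nabla_ym_k$ on the diagonal. Multiplying this equality by
$k^{-1}e^{-ik\sigma}$ and taking the mean, we get
\[
(c_\gamma-c_{\gamma^*})(\theta_a+\theta_b)=0,
\]
so that $M=2c_\gamma\ne0$.

Now take any $a\in\Lambda_x$ with $H(a)=E$. Its orbit is closed and crosses the
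separating curve $\Lambda_x$ transversally at $a$. It therefore meets $\Lambda_x$
at a second point $b\ne a$. The resulting loop has $v\ne0$, and its class has
$M\ne0$. Hence $\theta_a\in\Theta(x,E)$, and \eqref{level} is proved.

Thus, for almost every $x$ and almost every $E$, the number $n(x,\vp,E)$ counts the
zeros of $g_x-E$ in $(0,\vp)$, and these zeros are simple. If $E\ne g_x(\vp)$, this
number is odd precisely when $E$ lies between $g_x(0)=0$ and $g_x(\vp)$. This gives
\eqref{parity}.
\end{proof}

The loop expansion will be derived from the next two lemmas. In the first one,
$P_1,\dots,P_d$ are commuting self-adjoint semiclassical pseudodifferential
operators on a compact $d$-dimensional manifold, with Planck constant $1/k$ and
with classical, compactly supported symbols. Let $\mathbf p=(p_1,\dots,p_d)$ be the
principal symbols and $\kappa_t$, $t\in\R^d$, their joint flow. Let $e,e'$ be
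classical, compactly microlocalized Lagrangian states, normalized to be of order one
in $L^2$. We denote their Lagrangian manifolds by $\Lambda,\Lambda'$, their phases
by $S,S'$, and their half-density symbols by $\alpha,\alpha'$.

\begin{lemma}\label{semi}
Suppose that $E\in\R^d$ is a regular value of $\mathbf p|_\Lambda$ and of
$\mathbf p|_{\Lambda'}$. At the points over $E$ write
$\alpha=\alpha_0|d\mathbf p|^{1/2}$ and $\alpha'=\alpha_0'|d\mathbf p|^{1/2}$.
Then for $\rho\in C_c^\infty(\R^d)$, locally uniformly in $E$,
\begin{multline}\label{semif}
\Big(\frac k{2\pi}\Big)^d\int\rho(t)\,e^{ikt\cdot E}\la e^{-ikt\cdot P}e,e'\ra\,dt\\
=\sum_{(a,b,t)}\rho(t)\,\epsilon\,\alpha_0(a)\,\overline{\alpha_0'(b)}\,e^{ik\sigma}+O(1/k).
\end{multline}
The sum is over $a\in\Lambda$ and $b=\kappa_t(a)\in\Lambda'$ with $\mathbf p(a)=E$.
The factor $\epsilon=\epsilon(a,b,t)$ has modulus one and does not depend on $k$,
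$\rho$, $\alpha$, $\alpha'$. The phase is
$\sigma=S(a)-S'(b)+\int\xi\,dy$, where the canonical one-form is integrated along
the flow from $a$ to $b$.
\end{lemma}

For the proof see the Appendix. We shall also use the classical formula for the
variation of this integral in a family of trajectories:
\begin{equation}\label{var}
d\int_a^b\xi\,dy=\xi_b\,dy_b-\xi_a\,dy_a+t\cdot dE .
\end{equation}

\begin{lemma}\label{poisson}
Let $A_k$ be self-adjoint operators, let $e_k,e_k'$ be vectors of bounded norm, and put
\[
I_k[f](E)=k\,\la f(k(A_k-E))\,e_k,e_k'\ra .
\]
Suppose that for every $\rho\in C_c^\infty(\R)$,
\begin{equation}\label{band}
I_k[\hat\rho\,](E_0)=\sum_\gamma\rho(t_\gamma)\,d_\gamma\, e^{ik\sigma_\gamma}+o(1),
\end{equation}
where the $\sigma_\gamma$ are real and $\sum e^{-|t_\gamma|}|d_\gamma|<\infty$.
Suppose also that the quantities $I_k[\hat\rho\,](E)$ formed with the pairs
$(e_k,e_k)$ and $(e_k',e_k')$ are bounded uniformly for $E$ near $E_0$. Then
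\eqref{band} holds for $\rho=e^{-|t|}/2$, $\hat\rho=F$.
\end{lemma}

\begin{proof}
Let $\mu_k$ be the spectral measure of $A_k$ for the pair $(e_k,e_k')$. Choose
$\rho$ so that $\hat\rho$ dominates the indicator of $[-1,1]$. By the
Cauchy--Schwarz inequality, $k|\mu_k|(I)\le C$ for all intervals $I$ of length
$1/k$ near $E_0$. The total mass of $|\mu_k|$ is bounded. It follows that
\[
|I_k[f](E_0)|\le C\|f\|_*,\qquad \|f\|_*=\sup_u\,(1+|u|)^{3/2}|f(u)| .
\]
Mollify $e^{-|t|}/2$ at the scale $\e$ and cut it off smoothly at the scale $1/\e$.
The resulting functions $\rho_\e\in C_c^\infty(\R)$ converge pointwise to
$e^{-|t|}/2$ and are bounded by $Ce^{-|t|}$. Moreover,
$\|\hat\rho_\e-F\|_*\to0$, since $F$ is continuous and decays like $u^{-2}$. Hence
both sides of \eqref{band} pass to the limit uniformly in $k$.
\end{proof}

Finally, we need a standard interpolation formula.

\begin{lemma}\label{interp}
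Let $\zeta_j=i(j+c)$, $j=0,1,\dots$, and $0<\e<c$. Let $f$ be holomorphic for
$\im z>0$ and $O(|z|^2)$ for $\im z\ge\e$. Then, for $\im z>\e$,
\begin{equation}\label{intf}
f(z)=\lim_{N\to\infty}\sum_{j=0}^N
\Big(\frac{z+i}{\zeta_j+i}\Big)^3\frac{f(\zeta_j)\,b_N(z)}{(z-\zeta_j)\,b_N'(\zeta_j)},
\end{equation}
where $b_N(z)=\prod_{j=0}^N(z-\zeta_j)/(z+\zeta_j-2i\e)$.
\end{lemma}

\begin{proof}
By the residue theorem, $f(z)$ differs from the sum by
\[
\frac{(z+i)^3\,b_N(z)}{2\pi i}\int_{\im\zeta=\e}
\frac{f(\zeta)\,d\zeta}{(\zeta+i)^3\,b_N(\zeta)\,(\zeta-z)} .
\]
The integral is bounded in $N$, because $|b_N|=1$ on the line of integration.
Furthermore, $b_N(z)\to0$, because $\sum 1/j$ diverges.
\end{proof}

\section{The Euclidean case. Reconstruction of the potential}

Put $\theta=(\cos\vp,\sin\vp)$ and $\theta^\perp=d\theta/d\vp$. We identify the
oriented line $\{s\theta-p\,\theta^\perp: s\in\R\}$ with the point
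$(\vp,p)\in T^*S^1$. Then $\Lambda_x=\{p=-x\cdot\theta^\perp\}$, and
\[
e_x(\vp)=(2\pi)^{-1/2}e^{-ikx\cdot\theta}
\]
is a Lagrangian state on $\Lambda_x$. Let $P$ be the Weyl quantization of $H$ on the
circle, with Planck constant $1/k$. By \eqref{var}, the function
\begin{equation}\label{sigma}
\sigma(\gamma)=x\cdot(\theta_b-\theta_a)+\int_a^bp\,d\vp
\end{equation}
is an action.

\subsection{The reaction matrix}
Let $\Omega=\{|x|<2R\}$. Define $J:L^2(S^1)\to L^2(\Omega)$ by
$(Jf)(x)=\la f,e_x\ra$, so that $JJ^*$ has the kernel $J_0(k|x-y|)$. Let $G$ be the
operator on $L^2(\Omega)$ with the kernel $-\frac14Y_0(k|x-y|)$. Here $J_0$ and
$Y_0$ are the Bessel functions. We shall see that $\|G\|=O(1/k)$. For large $k$ we
may therefore put
\[
\Phi=(I+Gq)^{-1}J,\qquad K=J^*q\,\Phi,\qquad (\Phi f)(x)=\la f,\tilde e_x\ra .
\]
The operator $K$, called the reaction matrix, is self-adjoint.

\begin{lemma}\label{high}
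As $k\to\infty$, we have $\|kK-P\|=O(k^{-2})$ and
\[
\|\tilde e_x-e_x\|+k^{-1}\|\nabla_x(\tilde e_x-e_x)\|=O(1/k),\qquad x\in\partial B .
\]
\end{lemma}

\begin{proof}
For a function $f(x,\vp')$ which is smooth and compactly supported in $x$, let $T_f$
be the operator on the circle with the kernel
$(2\pi)^{-1}\hat f(k(\theta-\theta'),\vp')$. Then $J^*qJ=T_q$. Write
$d=\vp-\vp'\in[-\pi,\pi]$ and $\bar\vp=\vp'+d/2$, so that
\[
\theta-\theta'=2\sin(d/2)\,\theta^\perp(\bar\vp).
\]
Schur's test gives $\|T_f\|=O(1/k)$. In particular, $\|J\|=O(k^{-1/2})$. By the
projection-slice theorem, the kernel of $P$ is
$(k/2\pi)\,\hat q(kd\,\theta^\perp(\bar\vp))+O(k^{-\infty})$. Hence the kernel of
$kT_q-P$ is $O(k^2|d|^3(1+k|d|)^{-5})+O(k^{-\infty})$, and
\begin{equation}\label{born1}
\|kJ^*qJ-P\|=O(k^{-2}).
\end{equation}

Next, $G=\int_0^\infty\cos(kt)\,|D_x|^{-1}\sin(t|D_x|)\,dt$, where
$|D_x|=\sqrt{-\Delta}$. Insert an even cutoff $\chi\in C_c^\infty(\R)$, equal to $1$
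for $|t|\le5R$. For $t\ge 5R$ the wave kernel $(2\pi)^{-1}(t^2-|x-y|^2)^{-1/2}$ is
smooth on $\Omega\times\Omega$ and is a symbol in $t$. Thus the cutoff changes the
kernel of $G$ by $O(k^{-\infty})$, together with all derivatives. What remains is
the Fourier multiplier
\[
\mu_k(|\xi|)=\frac{\eta(|\xi|-k)+\eta(|\xi|+k)}{2|\xi|},\qquad
\eta(u)=\int_0^\infty\chi(t)\sin(tu)\,dt .
\]
The function $\eta$ is smooth and odd, with $\eta(u)=O(|u|^{-1})$ and
$\eta'(u)=O(u^{-2})$ at infinity. Consequently $\sup|\mu_k|=O(1/k)$, which gives
$\|G\|=O(1/k)$. Moreover,
\[
k\,\mu_k(|k\theta'+\xi|)=\tfrac12\,\eta(\theta'\cdot\xi)+O((1+|\xi|^2)/k).
\]
It follows that on $\Omega$
\begin{equation}\label{transport}
\begin{gathered}
G(q\,e^{ikx\cdot\theta'})=k^{-1}e^{ikx\cdot\theta'}\big(h(x,\vp')+O(1/k)\big),\\
h(x,\vp')=\frac1{4i}\int_\R q(x+s\theta')\,\sgn s\,ds .
\end{gathered}
\end{equation}
The remainder estimate holds for all $x$-derivatives, uniformly in $\vp'$. Hence
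$J^*qGqJ=k^{-1}T_f$ with $f=q\,(h+O(1/k))$.

Since $\sgn$ is odd, the integral of $qh$ over every line parallel to $\theta'$ is
zero. So the Fourier transform of $qh$ vanishes where $\xi\cdot\theta'=0$. At
$\xi=k(\theta-\theta')$ we have $\xi\cdot\theta'=O(kd^2)$. The kernel of $T_f$ is
therefore $O((kd^2+k^{-1})(1+k|d|)^{-5})$, and Schur's test yields
$\|J^*qGqJ\|=O(k^{-3})$. The remaining terms of the Neumann series for $K$ have
total norm $O(\|J\|^2\|G\|^2)=O(k^{-3})$. Together with \eqref{born1}, this proves
the first assertion.

For the second one, write
\[
\Phi-J=-GqJ+Gq\,(I+Gq)^{-1}GqJ
\]
and evaluate at $x\in\partial B$. The first term is estimated by \eqref{transport}.
In the second term, $\|(I+Gq)^{-1}GqJ\|=O(k^{-3/2})$. The function $Y_0(k|x-y|)$ and
its $x$-gradient are $O(k^{-1/2})$ and $O(k^{1/2})$ for $y\in\supp q$. This gives
the result.
\end{proof}

For $z\in\mathbb C$ put $G_z=G+zJJ^*$, and let $W(x,y;k,z)$ be the kernel of
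\begin{equation}\label{W}
(I+G_zq)^{-1}G_z-G_z=-G_zq\,(I+G_zq)^{-1}G_z ,
\end{equation}
whenever the inverse exists. This kernel is symmetric in $(x,y)$ and smooth for
$x,y\notin\supp q$. It satisfies $W(x,y;k,\bar z)=\overline{W(x,y;k,z)}$. We write
$w(x;k,z)=W(x,x;k,z)$.

\begin{lemma}\label{res}
If $k$ is large and $z\notin\R$, then $I+G_zq$ is invertible and
\[
W(x,y;k,z)=W(x,y;k,0)-zJ_0(k|x-y|)+\la(K+1/z)^{-1}\tilde e_y,\tilde e_x\ra .
\]
\end{lemma}

\begin{proof}
We have $I+G_zq=(I+Gq)(I+z\Phi J^*q)$. The second factor is invertible together with
$I+zK$, and $K$ is self-adjoint. Furthermore,
\[
(I+G_zq)^{-1}G_z=(I+Gq)^{-1}G+z\,\Phi\,(I+zK)^{-1}\Phi^* .
\]
Indeed, multiplying the right-hand side by $I+G_zq$, we obtain
\[
G+zJJ^*\big[q(I+Gq)^{-1}G+(I+qG)^{-1}\big]=G_z .
\]
It remains to subtract $G_z$ and pass to kernels.
\end{proof}

\subsection{Analytic continuation of the data}
For large $\im k$ put
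\[
\widehat D(x,k)=\int_0^\infty e^{ikt}(Dq)(x,t)\,dt,\qquad x\in\partial B .
\]

\begin{lemma}\label{cont}
The function $\widehat D(x,\cdot)$ extends meromorphically to the Riemann surface of
the logarithm. Let $k>0$ be large. Denote by $D_+(z)$ and $D_-(z)$ the right-hand
sides of \eqref{intf} formed with
\begin{align*}
c&=1/4,\quad f(\zeta_j)=\widehat D(x,ke^{-2\pi ij}), \quad\text{and}\\
c&=3/4,\quad f(\zeta_j)=\widehat D(x,ke^{-\pi i(2j+1)}),
\end{align*}
respectively, where $0<\e<\min(1/4,\im z)$. If $\beta\ne0$, then for $\im z>0$,
\begin{equation}\label{wfromD}
w(x;k,z)=\frac{D_-(z)-D_+(z)}{2ik},\qquad
\partial_\nu w(x;k,z)=\frac{D_+(z)+D_-(z)}{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{wave}, the Fourier--Laplace transform of $u$ is the kernel \eqref{W}, with
$G_z$ replaced by the outgoing operator, whose kernel is
$\frac i4H_0^{(1)}(k|x-y|)$. This is a holomorphic family of compact operators on
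the logarithmic surface, and the analytic Fredholm theorem gives the continuation.
For $k>0$ and $m=0,1,\dots$ we have
\[
\tfrac i4H_0^{(1)}(e^{-\pi im}kr)=-\tfrac14Y_0(kr)+z_mJ_0(kr),\qquad z_m=i(2m+1)/4 .
\]
By Lemma \ref{res}, the points $ke^{-\pi im}$ are not poles when $k$ is large. Since
$W$ is symmetric, its normal derivative in the receiver variable equals
$\frac12\partial_\nu w$ on the diagonal. Hence
\[
\widehat D(x,ke^{-\pi im})=-i(-1)^mk\,w(x;k,z_m)+\tfrac\beta2\,\partial_\nu w(x;k,z_m).
\]
The functions $\mp ikw+\frac\beta2\partial_\nu w$ satisfy the hypotheses of Lemma
\ref{interp}, by Lemma \ref{res} and the bound
$\|(K+1/z)^{-1}\|\le|z|^2/\im z$. They therefore coincide with $D_\pm$, and
\eqref{wfromD} follows.
\end{proof}

\subsection{The inversion formula}
For $E\neq0$ put $z=-k/(E+i/k)$. Then $\im z>0$, and we define
\begin{equation}\label{mk}
m_k(x,y;E)=k^{-1}\im\big[W(x,y;k,z)+zJ_0(k|x-y|)\big].
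\end{equation}
These kernels are real and symmetric. Their diagonal is
$k^{-1}\im\,(w+z)$. By \eqref{wfromD}, the diagonal and its full gradient on
$\partial B$ are expressed through the data.

\begin{lemma}\label{exp}
The kernels \eqref{mk} have a loop expansion with the action \eqref{sigma}.
\end{lemma}

\begin{proof}
Let $(x,E)$ be regular, and put $A=kK$, $\omega=E+i/k$. Then
$(K+1/z)^{-1}=k(A-\omega)^{-1}$. Applying Lemma \ref{res} at $z$ and at $\bar z$, we get
\begin{equation}\label{mres}
\begin{split}
m_k(x,y;E)&=k\,\la F(k(A-E))\,\tilde e_y,\tilde e_x\ra\\
&=k^{-1}\la(A-\omega)^{-1}\tilde e_y,(A-\omega)^{-1}\tilde e_x\ra .
\end{split}
\end{equation}

First replace $A$ by $P$ and $\tilde e$ by $e$. The symbol of $e_x$ is
$(2\pi|g_x'|)^{-1/2}|dH|^{1/2}$, and $k^{-1}\nabla_xe_x=-i\theta e_x$. Lemma
\ref{semi} with $d=1$, followed by Lemma \ref{poisson}, gives \eqref{loop} with
\[
|c_\gamma|=\tfrac12\,e^{-|t|}\,|g_x'(\vp_a)\,g_x'(\vp_b)|^{-1/2}.
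\]
These numbers are positive and summable.

It remains to justify the replacement. Let $f$ be $e_x$ or a component of
$k^{-1}\nabla_xe_x$, and let $\tilde f$ be the corresponding vector formed with
$\tilde e_x$. The same two lemmas show that $\|(P-\omega)^{-1}f\|=O(k^{1/2})$. We have
\[
(A-\omega)^{-1}\tilde f-(P-\omega)^{-1}f
=(A-\omega)^{-1}\big[\tilde f-f+(P-A)(P-\omega)^{-1}f\big].
\]
This vector has norm $O(1)$, by Lemma \ref{high} and the bound
$\|(A-\omega)^{-1}\|\le k$. By the second line of \eqref{mres}, the replacement
changes each entry of \eqref{loop} by $O(k^{-1/2})$.
\end{proof}

Lemmas \ref{cont}, \ref{exp} and \ref{geom} lead to our main result.

\begin{theorem}\label{plane}
Let $q\in C_c^\infty(\R^2)$ be real and let $\beta\ne0$. There is an at most
countable set $\mathcal S(q)$ such that, if $\supp q\subset B=\{|x|<R\}$ and
$R\notin\mathcal S(q)$, then $q$ is reconstructed from the data \eqref{data} as follows.

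\noindent{\rm (i)} Compute $w$ and $\partial_\nu w$ on $\partial B$ by \eqref{wfromD}, and put
\[
m_k(x,x;E)=k^{-1}\im\,[w(x;k,z)+z],\qquad z=-k/(E+i/k).
\]

\noindent{\rm (ii)} Form the sets $\Theta(x,E)$ by \eqref{MV} and \eqref{Theta}. For
almost every $x\in\partial B$, the integral of $q$ over the line through $x$ that
makes the angle $\vp$ with the tangent to $\partial B$ equals
\[
\frac12\int_\R\big(1-(-1)^{n(x,\vp,E)}\big)\,\sgn E\,dE .
\]

\noindent{\rm (iii)} This determines $H$, which vanishes on the lines that miss $B$, and
\[
q(x)=\frac1{4\pi^2}\,\Delta\int_0^{2\pi}\!\!\int_\R H(\vp,p)\,
\log|p+x\cdot\theta^\perp|\,dp\,d\vp .
\]
\end{theorem}

The last step is Radon's inversion formula.

\begin{remark}
It suffices to know $Dq$ for $x$ in an open arc and for $t>T$, where $T$ is
arbitrary. Indeed, changing the data on a bounded time interval adds an entire
function to $\widehat D$, and hence adds constants to $D_\pm$. By Lemma \ref{res},
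these functions are holomorphic at $z=0$, where $w$ is real. So we may replace
$w(z)$ by $w(z)-w(0)$ in step (i). This difference and its normal derivative are
real analytic along $\partial B$.
\end{remark}

\section{Backscattering on $S^2$}

Let $B\subset S^2$ be a cap of radius $R\le\pi/2$, and let $q\in C_c^\infty(B)$ be
real. We add the potential to the wave equation of the spherical model in
\cite{AER}. Thus $-\Delta+q$ in \eqref{wave} is replaced by
\[
\mathcal H_q=-\Delta_{S^2}+\tfrac14+q,
\]
and the data are again defined by \eqref{data}. Let $W(x,y;\omega)$ be the kernel of
$(\mathcal H_q-\omega)^{-1}-(\mathcal H_0-\omega)^{-1}$. It is symmetric, meromorphic
in $\omega$, and smooth for $x,y\notin\supp q$. With $w(x;\omega)=W(x,x;\omega)$ we have
\[
\widehat D(x,\lambda)=-i\lambda\,w(x;\lambda^2)+\tfrac\beta2\,\partial_\nu w(x;\lambda^2).
\]
Now $\widehat D$ is single-valued, and no interpolation is needed:
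\begin{equation}\label{wS}
\begin{gathered}
w(x;\lambda^2)=\frac{\widehat D(x,-\lambda)-\widehat D(x,\lambda)}{2i\lambda},\\
\partial_\nu w(x;\lambda^2)=\frac{\widehat D(x,\lambda)+\widehat D(x,-\lambda)}{\beta}.
\end{gathered}
\end{equation}
For positive integers $k$ and $E\ne0$ we define the real symmetric kernels
\begin{equation}\label{mS}
m_k(x,y;E)=k^{-1}\im W\big(x,y;\,(k+\tfrac12)^2+E+i/k\big).
\end{equation}

The eigenvalues of $\mathcal H_q$ lie within the distance $\sup|q|$ of the numbers
$(k+\frac12)^2$. For $k\ge1$ let $\Pi_k$ be the spectral projection for the interval
$[k^2,(k+1)^2)$, and let $\Pi_0$ be that for $(-\infty,1)$. Put
\[
L=\sum_k k\,\Pi_k,\qquad Q=\mathcal H_q-(L+\tfrac12)^2 .
\]
These operators are self-adjoint and commute. We use two known facts. By \cite{We}
and \cite{CdV}, $L$ and $Q$ are classical pseudodifferential operators of orders $1$
and $0$. The principal symbol of $L$ is $|\xi|$, and that of $Q$ is the value of $H$
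on the geodesic determined by $(x,\xi)$. By the local Weyl law \cite{Ho},
\begin{equation}\label{weyl}
\|\Pi_k\delta_x\|^2+k^{-2}\|\Pi_k\nabla_x\delta_x\|^2=O(k).
\end{equation}

\begin{lemma}\label{expS}
The kernels \eqref{mS} have a loop expansion, with an action that does not depend on $R$.
\end{lemma}

\begin{proof}
Expand both resolvents in eigenfunctions. An eigenvalue $\lambda$ enters \eqref{mS}
with the weight $F(k(\lambda-(k+\frac12)^2-E))$. By \eqref{weyl}, the clusters other
than the $k$-th contribute $O(1/k)$ to each entry of \eqref{loop}. So does the
$k$-th eigenspace of $\mathcal H_0$, because $F(kE)=O(k^{-2})$. We may therefore
replace $m_k$ by the kernel of $\Pi_kF(k(Q-E))$.

Choose real $\psi,\psi_1\in C_c^\infty(0,\infty)$, with $\psi=1$ near $1$ and
$\psi_1=1$ near $\supp\psi$. Put
\[
P_1=\psi_1(L/k)\,L/k,\qquad P_2=P_1Q,\qquad e_y=(2\pi/k)\,\psi(L/k)\,\delta_y .
\]
Then $e_y$ is a Lagrangian state on the fiber $T_y^*S^2$, with phase $0$ and symbol
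$\psi(|\xi|)|d\xi|^{1/2}$. The operation $k^{-1}\nabla_y$ multiplies this symbol by
$-i\xi$. Take $\chi\in C_c^\infty(\R)$ with $\sum_j\chi(s+2\pi j)=1$. Since the
spectrum of $L$ consists of integers, for $\rho\in C_c^\infty(\R)$ the kernel of
$\Pi_k\,\hat\rho(k(Q-E))$ equals
\begin{equation}\label{twotime}
\frac1{2\pi}\Big(\frac k{2\pi}\Big)^2\iint\chi(s)\rho(t)\,e^{ik(s+tE)}
\la e^{-ik(sP_1+tP_2)}e_y,e_x\ra\,ds\,dt .
\end{equation}

We apply Lemma \ref{semi} with $d=2$ at the level $(1,E)$. Near this level the
symbols are $|\xi|$ and $|\xi|H$, and their Jacobian on $T^*_xS^2$ equals $g_x'$ at
$|\xi|=1$. The first flow is the geodesic flow, and the second one projects to the
flow $\kappa_t$ on $\G$. So the terms of \eqref{semif} correspond to loops $(a,b,t)$,
each of which determines $s$ modulo $2\pi$. The inner product in \eqref{twotime}
comes from a $2\pi$-periodic family of states, so $\epsilon$ is periodic in $s$ and
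the values of $\chi$ add up to $1$. By homogeneity the phase is $\sigma=s+tE$, and
by \eqref{var} it is an action.

Finally we apply Lemma \ref{poisson} to the operator $Q$ and the vectors
$k^{-1/2}\Pi_k\delta_x$ and $k^{-3/2}\Pi_k\nabla_x\delta_x$, which are bounded by
\eqref{weyl}. This gives \eqref{loop} with
\[
|c_\gamma|=(4\pi)^{-1}e^{-|t|}\,|g_x'(\vp_a)\,g_x'(\vp_b)|^{-1/2}. \qedhere
\]
\end{proof}

Every great circle that meets $\supp q$ also meets $\partial B$. Hence Lemmas
\ref{expS} and \ref{geom} give the Funk transform of $q$, and Funk's inversion
formula \cite{He} gives the even part of $q$. Since $B$ is disjoint from its
antipode, the potential equals twice its even part in $B$. We have proved the
following statement.

\begin{theorem}\label{sphere}
Let $q\in C^\infty(S^2)$ be real and let $\beta\neq0$. There is an at most countable
set $\mathcal S(q)$ with the following property. Suppose that $\supp q$ lies in the
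cap $B$ of radius $R\le\pi/2$, and that $R\notin\mathcal S(q)$. Form the sets
$\Theta(x,E)$ from the data by \eqref{wS}, \eqref{mS}, \eqref{MV} and \eqref{Theta}.
Then, for almost every $x\in\partial B$, formula \eqref{parity} gives the mean values
of $q$ over all great circles through $x$. The potential is reconstructed from these
mean values by Funk's formula.
\end{theorem}

\begin{remark}
In both geometries, two potentials with the same data on a circle coincide if its
radius is exceptional for neither of them. We have not excluded a second solution for
which that radius is exceptional. At such a radius, unrelated loops have equal actions
on a set of positive area, and $V/M$ is only a weighted combination of their vectors
$v$. If $\beta=0$, the argument yields just the tangential component of $v$.
\end{remark}

\section{Appendix: Proof of Lemma \ref{semi}}

We rely on two standard facts about Lagrangian states; see \cite{Du,GS}. Let $\tau$
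be the variable dual to $t$, and let $\varpi$ denote the symplectic form.

\noindent(i) {\it Propagation.} For bounded $t$, the function
$(e^{-ikt\cdot P}e)(y)$ is a classical Lagrangian state in the variables $(t,y)$.
Its Lagrangian manifold is
\[
\Lambda_1=\{(t,-\mathbf p(a);\,\kappa_t(a)):\ a\in\Lambda,\ t\in\R^d\},
\]
and its phase is $S(a)+\int\xi\,dy-t\cdot\mathbf p(a)$. In the parameters $(t,a)$ its
symbol is $|dt|^{1/2}\otimes\alpha$, multiplied by a factor of modulus one. This
factor comes from the Maslov index and the real subprincipal symbols.

\noindent(ii) {\it Stationary phase.} Consider two Lagrangian states on an
$N$-dimensional manifold, with phases $S_1,S_2$ and symbols $\alpha_1,\alpha_2$.
Suppose that one of them is compactly microlocalized and that their Lagrangian
manifolds intersect transversally. Up to $O(k^{-N/2-1})$, their inner product is the
sum, over the intersection points, of the terms
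\[
\Big(\frac{2\pi}k\Big)^{N/2}\epsilon\,e^{ik(S_1-S_2)}\,
\frac{\alpha_1(V_1,\dots,V_N)\,\overline{\alpha_2(W_1,\dots,W_N)}}
{|\det\varpi(V_i,W_j)|^{1/2}} .
\]
Here $(V_i)$ and $(W_j)$ are bases of the two tangent spaces, and $\epsilon$ is a
Maslov factor. The estimate is locally uniform in smooth parameters.

The integral in \eqref{semif} is the inner product of the state in (i) with
$\overline{\rho(t)}\,e^{-ikt\cdot E}e'(y)$. The latter has the Lagrangian manifold
$\Lambda_2=\{\tau=-E\}\times\Lambda'$ and the phase $S'-t\cdot E$. The points of
$\Lambda_1\cap\Lambda_2$ are exactly the triples $(a,b,t)$ of the lemma, and the
difference of the phases at such a point is $\sigma$.

Choose bases $(v_j)$ of $T_a\Lambda$ and $(w_j)$ of $T_b\Lambda'$ such that
$dp_i(v_j)=dp_i(w_j)=\delta_{ij}$. Then $\alpha$ and $\alpha'$ take the values
$\alpha_0(a)$ and $\alpha_0'(b)$ on these bases. Let $X_{p_j}$ be the Hamiltonian
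vector fields. The vectors
\[
V_j=\partial_{t_j}+X_{p_j},\quad V_{d+j}=-\partial_{\tau_j}+d\kappa_t\,v_j,\qquad
W_j=\partial_{t_j},\quad W_{d+j}=w_j,
\]
where $1\le j\le d$, form bases of the tangent spaces to $\Lambda_1$ and $\Lambda_2$.
For these bases,
\[
\big(\varpi(V_i,W_j)\big)=\begin{pmatrix}0&\pm I\\ \pm I&*\end{pmatrix}.
\]
The determinant has modulus one. Hence the intersection is transversal, and (ii)
with $N=2d$ gives \eqref{semif}. \hfill$\square$

\begin{thebibliography}{AER}

\bibitem[AER]{AER} Y. A. Antipov, R. Estrada, and B. Rubin, {\it Inversion formulas for
the spherical means in constant curvature spaces}, arXiv:1107.5992.

\bibitem[Bl]{Bl} E. Bl{\aa}sten, {\it Well-posedness of the Goursat problem and stability
for point source inverse backscattering}, Inverse Problems {\bf 33} (2017), 125003.

\bibitem[Bo]{Bo} E. B. Bogomolny, {\it Smoothed wave functions of chaotic quantum
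systems}, Physica D {\bf 31} (1988), 169--189.

\bibitem[BP]{BP} D. Bulger and A. Pushnitski, {\it The spectral density of the scattering
matrix for high energies}, arXiv:1110.3710.

\bibitem[CH]{CH} T. J. Christiansen and P. D. Hislop, {\it Some remarks on resonances in
even-dimensional Euclidean scattering}, Trans. Amer. Math. Soc. {\bf 368} (2016), 1361--1385.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, {\it Sur le spectre des op\'erateurs elliptiques
\`a bicaract\'eristiques toutes p\'eriodiques}, Comment. Math. Helv. {\bf 54} (1979), 508--522.

\bibitem[DH]{DH} F. Dreier and M. Haltmeier, {\it Explicit inversion formulas for the
two-dimensional wave equation from Neumann traces}, arXiv:1905.03460.

\bibitem[Du]{Du} J. J. Duistermaat, {\it Oscillatory integrals, Lagrange immersions and
unfolding of singularities}, Comm. Pure Appl. Math. {\bf 27} (1974), 207--281.

\bibitem[ER]{ER} G. Eskin and J. Ralston, {\it Inverse backscattering in two dimensions},
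Comm. Math. Phys. {\bf 138} (1991), 451--486.

\bibitem[FHR]{FHR} D. Finch, M. Haltmeier, and Rakesh, {\it Inversion of spherical means and
the wave equation in even dimensions}, SIAM J. Appl. Math. {\bf 68} (2007), 392--412.

\bibitem[FPR]{FPR} D. Finch, S. K. Patch, and Rakesh, {\it Determining a function from its
mean values over a family of spheres}, SIAM J. Math. Anal. {\bf 35} (2004), 1213--1240.

\bibitem[GHZ]{GHZ} J. Gell-Redman, A. Hassell, and S. Zelditch, {\it Equidistribution of
phase shifts in semiclassical potential scattering}, arXiv:1311.2353.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, {\it Semi-Classical Analysis},
International Press, 2013.

\bibitem[He]{He} S. Helgason, {\it Integral Geometry and Radon Transforms}, Springer, 2011.

\bibitem[Ho]{Ho} L. H\"ormander, {\it The spectral function of an elliptic operator},
Acta Math. {\bf 121} (1968), 193--218.

\bibitem[No]{No} S. J. Norton, {\it Reconstruction of a two-dimensional reflecting medium
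over a circular domain: exact solution}, J. Acoust. Soc. Amer. {\bf 67} (1980), 1266--1273.

\bibitem[OPS]{OPS} P. Ola, L. P\"aiv\"arinta, and V. Serov, {\it Recovering singularities from
backscattering in two dimensions}, Comm. Partial Differential Equations {\bf 26} (2001), 697--715.

\bibitem[Ra]{Ra} Rakesh, {\it Inverse problems for the wave equation with a single coincident
source-receiver pair}, Inverse Problems {\bf 24} (2008), 015012.

\bibitem[RU]{RU} Rakesh and G. Uhlmann, {\it The point source inverse back-scattering
problem}, arXiv:1403.1766.

\bibitem[Sa]{Sa} Yu. G. Safarov, {\it Asymptotics of a spectral function of a positive elliptic
operator without a nontrapping condition}, Funct. Anal. Appl. {\bf 22} (1988), 213--223.

\bibitem[St]{St} P. Stefanov, {\it Generic uniqueness for two inverse problems in potential
scattering}, Comm. Partial Differential Equations {\bf 17} (1992), 55--68.

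\bibitem[We]{We} A. Weinstein, {\it Asymptotics of eigenvalue clusters for the Laplacian plus
a potential}, Duke Math. J. {\bf 44} (1977), 883--892.

\bibitem[ZMH]{ZMH} G. Zangerl, S. Moon, and M. Haltmeier, {\it Photoacoustic tomography with
direction dependent data: an exact series reconstruction approach}, arXiv:1812.09545.

\end{thebibliography}

\end{document}
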